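\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mE}{\mathcal E}
\newcommand{\mS}{\mathcal S}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mW}{\mathcal W}
\newcommand{\mO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\spg}{\mathrm{spg}}
\newcommand{\PG}{\mathbf{PG}}
\DeclareMathOperator{\tr}{tr}

\title{Reconstructing generalized quadrangles from semipartial geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A doubly subtended subquadrangle of order $q$ gives rise to a semipartial geometry with parameters $(q-1,q^2,2,2q(q-1))$. We prove that every semipartial geometry with these parameters is a geometry of ovoids and rosettes in a unique generalized quadrangle of order $q$. It follows that for even $q$ such a geometry exists if and only if $q$ is a power of $2$. The geometry is unique for $q=3,5,7$ and for $q=4,8,16,32,64$, and a second example of even order would yield a new ovoid of $\PG(3,q)$. These parameters form one of the two extremal cases of an inequality of Higman type, which we also prove.
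\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

In \cite{TT}, J.~A.~Thas and K.~Thas study the geometry $\mE$ of subtended ovoids and rosettes of a subquadrangle $\mS'$ of a generalized quadrangle $\mS$. In the principal case $\mS$ has order $(q,q^2)$, $\mS'$ has order $q$, and every subtended ovoid is subtended twice. Brown \cite{Brown} showed that $\mE$ is then a semipartial geometry with parameters
\[
(s,t,\alpha,\mu)=(q-1,\;q^2,\;2,\;2q(q-1)). \tag{$*$}
\]
The pair $\mQ(4,q)\subset\mQ(5,q)$ gives the \emph{classical} example of Metz and of Hirschfeld and Thas, and the Kantor--Knuth quadrangles give a second family; see \cite{Brown}. Further examples are sought in \cite[\S11]{TT}.

All of this work starts from the two quadrangles. Here we start from the four numbers $(*)$, and assume no quadrangle, cover, embedding or group. Call a set $\Omega$ of ovoids of a generalized quadrangle of order $q$ a \emph{complete system} if $|\Omega|=q^2(q^2-1)/2$ and any two members meet in $1$ or $q+1$ points. Let $\mE(\Omega)$ have the members of $\Omega$ as points and the rosettes contained in $\Omega$ as lines. Our main result is the following.

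\begin{theorem}\label{main}
Let $q\ge3$ be an integer. A point-line geometry is a semipartial geometry with parameters $(*)$ if and only if it is isomorphic to $\mE(\Omega)$ for a complete system $\Omega$ in a generalized quadrangle $\mS'$ of order $q$. The geometry determines $(\mS',\Omega)$ up to isomorphism. If $q$ is even, then $\mS'\cong\mW(q)$. If $q$ is odd, then all points of $\mS'$ are antiregular.
\end{theorem}

The numbers of points and lines and the eigenvalue multiplicities belonging to $(*)$ are integers for every $q$. Theorem \ref{main} nevertheless settles existence for all even $q$, and it leads to uniqueness theorems.

\begin{theorem}\label{orders}
Let $q\ge3$, and let $\mE$ be a semipartial geometry with parameters $(*)$.
\begin{itemize}
\item[(i)] If $q$ is even, then $q$ is a power of $2$. Moreover, either $\mE$ is classical, or $\Omega$ contains an ovoid of $\PG(3,q)$ which is neither an elliptic quadric nor a Tits ovoid.
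\item[(ii)] If $q$ is odd, then there is a projective plane of order $q$. If $q$ is an odd prime, then $\mE$ is classical or there is a non-Desarguesian plane of order $q$.
\item[(iii)] If $q\le 8$, or if $q$ is even and $q<128$, then $\mE$ is classical.
\end{itemize}
\end{theorem}

Every semipartial geometry obtained from a $\theta$-cover in \cite[Theorem 8.1]{TT} satisfies $\mu(s+1)=\alpha st$. The parameters $(*)$ are extremal under this condition.

\begin{theorem}\label{higman}
If an $\spg(s,t,\alpha,\mu)$ with $s\ge2$ and $\alpha\le s$ satisfies $\mu(s+1)=\alpha st$, then $t\le(s+1)^2$. If equality holds, then $\alpha\in\{1,2\}$.
\end{theorem}

The extremal geometries with $\alpha=1$ come from generalized quadrangles by a theorem of Ivanov and Shpectorov \cite{IS}. Theorem \ref{main} deals with the other extremal case.

When $\mS$ is given, the last two assertions of Theorem \ref{main} are due to J.~A.~Thas (see \cite[Remark 7.1]{TT}), and the fact that $\mE$ determines $\mS'$ is due to Brown \cite{Brown}. Brown also studied subtended Tits ovoids \cite{BrownW}. The closest reconstruction result is that of Monzillo and Siciliano \cite{MS}. They start from a $4$-class association scheme, which supplies a double cover of $\mE$, and impose two additional hypotheses, one to obtain the points of $\mS'$ and one to obtain its lines. We obtain both the points and the lines from a single identity between cubic tensors (Lemma \ref{cubic}). The use of such tensors goes back to the treatment of the Krein conditions by Cameron, Goethals and Seidel \cite{CGS}.

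We prove Theorem \ref{higman} in \S\ref{ineq}, Theorem \ref{main} in \S\S\ref{points}--\ref{converse}, and Theorem \ref{orders} in \S\S\ref{tits}--\ref{last}.

\section{Definitions}

All geometries are finite. We write $\one_X$ for the characteristic vector of a set $X$, and $\one$ and $J$ for the all-one vector and matrix.

\subsection{Quadrangles}
We follow \cite{PT}. A generalized quadrangle (GQ) of \emph{order $q$} has $q+1$ points on each line and $q+1$ lines on each point. It has $(q+1)(q^2+1)$ points, of which $q^3$ are not collinear with a given point. A \emph{triad} consists of three pairwise noncollinear points, and a \emph{center} of the triad is a point collinear with all three. A point is \emph{antiregular} if each triad containing it has at most two centers.

\subsection{Semipartial geometries}
A \emph{semipartial geometry} $\spg(s,t,\alpha,\mu)$, with $s,t,\alpha,\mu\ge1$, is a partial linear space such that:
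\begin{itemize}
\item[(a)] each line has $s+1$ points and each point is on $t+1$ lines;
\item[(b)] a point off a line is collinear with $0$ or $\alpha$ points of that line;
\item[(c)] two noncollinear points have exactly $\mu$ common neighbours.
\end{itemize}
If $\alpha\le s$, its point graph is strongly regular with $k=s(t+1)$ and $\lambda=s-1+t(\alpha-1)$. We denote the adjacency matrix by $A$ and the number of points by $v$.

\subsection{Ovoids and rosettes}
An \emph{ovoid} of a GQ of order $q$ is a set of points meeting each line exactly once. Equivalently, it is a set of $q^2+1$ pairwise noncollinear points. Two ovoids are \emph{tangent at $a$} if their intersection is $\{a\}$. A \emph{rosette} with \emph{base} $a$ is a set of $q$ ovoids which are pairwise tangent at $a$. Each of the $q^3$ points not collinear with $a$ lies on exactly one member of the rosette.

\begin{lemma}\label{ros}
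Let $R$ be a rosette with base $a$ in a complete system $\Omega$, and let $\mO\in\Omega\setminus R$. Then $\mO$ is tangent to no member of $R$ if $a\in\mO$, and to exactly two members if $a\notin\mO$.
\end{lemma}

\begin{proof}
If $\mO$ is tangent to $j$ members, then $\sum_{\mO'\in R}|\mO\cap\mO'|=q(q+1)-jq$. Counting by points, this sum is $q^2+q$ if $a\in\mO$, and $q^2-q$ otherwise.
\end{proof}

\section{An inequality}\label{ineq}

Let the geometry be as in Theorem \ref{higman}, and put $n=s+1$ and $y=t(n-\alpha)/n^2$. The nonprincipal eigenvalues of $A$ are the roots of $X^2-(\lambda-\mu)X-(k-\mu)$. Since $\mu n=\alpha st$, they are $n-1$ and $l=-1-ny$. The equation $(v-k-1)\mu=k(k-\lambda-1)$ gives
\begin{equation}\label{v}
v+t=(t+1)n^2/\alpha .
\end{equation}
From $\tr A=0$ we find that $l$ has multiplicity
\[
m=\frac{(t+1)\,n(n-1)}{\alpha(1+y)}.
\]
If $E$ is the orthogonal projection onto the $l$-eigenspace, then
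\begin{equation}\label{G}
G:=(n-1)I-A+\frac{(n-1)t}{v}J=n(1+y)E .
\end{equation}

\begin{proof}[Proof of Theorem \ref{higman}]
Fix a point $x$. Let $N$ be its set of neighbours, and $G_N$ the corresponding principal submatrix of $G$. Then $G_N$ has rank at most $m$.

The lines on $x$ divide $N$ into $t+1$ cells of size $n-1$. Let $C$ be the adjacency matrix of the edges between different cells. Each point of $N$ has $\alpha-1$ neighbours in every other cell. So the space $F$ of vectors constant on cells is invariant under $C$ and $G_N$, and hence so is $F^\perp$.

On $F\cap\one^\perp$ the matrix $G_N$ acts as $(n-1)-(n-2)+(\alpha-1)=\alpha$. Also $G\one_N=GA\one_{\{x\}}=lG\one_{\{x\}}\ne0$. As $G$ is positive semidefinite, this gives $\one_N^TG\one_N>0$. So $G_N$ has rank $t+1$ on $F$.

On $F^\perp$, which has dimension $(n-2)(t+1)$, we have $G_N=nI-C$. The eigenvalues of $C$ on $F$ are $t(\alpha-1)$, once, and $-(\alpha-1)$, $t$ times. Moreover $\tr C=0$ and $\tr C^2=(n-1)(t+1)t(\alpha-1)$. Hence on $F^\perp$ the traces of $C$ and $C^2$ are $0$ and $(t+1)(\alpha-1)n^2y$. A nonzero real symmetric matrix $B$ has rank at least $(\tr B)^2/\tr B^2$. Adding the ranks on $F$ and $F^\perp$ and dividing by $t+1$, we get
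\[
\frac{n(n-1)}{\alpha(1+y)}\ \ge\ 1+\frac{(n-2)^2}{n-2+(\alpha-1)y}.
\]
This says that $f(y)\ge0$, where
\[
f(Y)=n(n-1)\bigl(n-2+(\alpha-1)Y\bigr)-\alpha(1+Y)\bigl((n-1)(n-2)+(\alpha-1)Y\bigr).
\]
The function $f$ is concave, $f(0)=(n-1)(n-2)(n-\alpha)>0$, and
\[
f(n-\alpha)=-(\alpha-1)(\alpha-2)(n-\alpha)(n-\alpha-1)\le0 .
\]
So $y\le n-\alpha$, that is, $t\le n^2$. Equality forces $\alpha\in\{1,2,n-1\}$. If $t=n^2$ and $\alpha=n-1$, then $\alpha$ divides $2$ by \eqref{v}.
\end{proof}

\section{Reconstruction, I: the points}\label{points}

In this section and the next, $\mE$ is a semipartial geometry with parameters $(*)$ and $q\ge3$. From now on
\[
r=q(q-1)/2,\qquad \ep=1/(q+1).
\]
Then $\mE$ has $v=q(q+1)r$ points and $v^*=(q+1)(q^2+1)r$ lines, and $k=(q-1)(q^2+1)$. In \S\ref{ineq} we now have $n=q$, $y=q-2$ and $l=-(q-1)^2$. So \eqref{G} reads
\[
G=(q-1)I-A+2\ep J=2rE .
\]
The entries of $G$ are $\ep(q^2+1)$, $-\ep(q-1)$ and $2\ep$, for equal, adjacent and nonadjacent points respectively. Let $V$ be the image of $E$, and let $p_x$ be the column of $G$ belonging to $x$. Then
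\begin{equation}\label{eval}
\langle p_x,w\rangle=2r\,w(x)\qquad\text{for all }w\in V.
\end{equation}

\subsection{Blocks}
The \emph{block} $Z_L$ of a line $L$ consists of the points of $L$ and the points collinear with no point of $L$. The blocks will be the points of $\mS'$. Comparing entries, we find
\[
w_L:=\tfrac12\sum_{x\in L}p_x=\one_{Z_L}-\ep\one .
\]
As $w_L\perp\one$, we have $|Z_L|=\ep v=qr$. As $Aw_L=-(q-1)^2w_L$, every point of $Z_L$ has $\ep k-\ep q(q-1)^2=q-1$ neighbours in $Z_L$.

For lines $L,M$ put $i(L,M)=|Z_L\cap M|$. By \eqref{eval},
\begin{equation}\label{ww}
\langle w_L,w_M\rangle=r\bigl(i(L,M)-\ep q\bigr),\qquad |Z_L\cap Z_M|=r\,i(L,M).
\end{equation}
Counting the flags on the points of $Z_L$, and the ordered pairs of adjacent points in $Z_L$, gives
\begin{equation}\label{mom}
\sum_M i(L,M)=qr(q^2+1),\qquad \sum_M i(L,M)\bigl(i(L,M)-1\bigr)=qr(q-1).
\end{equation}
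Finally $\sum_L\one_L\one_L^T=A+(q^2+1)I$, and this matrix acts on $V$ as $2q$. Hence
\begin{equation}\label{frame}
\sum_Lw_L=0,\qquad \sum_Lw_Lw_L^T=2qr^2E .
\end{equation}

\subsection{The cubic identity}

\begin{lemma}\label{cubic}
We have $i(L,M)\in\{0,1,q\}$ for all lines $L,M$, and
\[
\sum_xp_x^{\otimes3}=\frac4r\sum_Lw_L^{\otimes3}.
\]
\end{lemma}

\begin{proof}
Call the two sides $T_1$ and $T_2$. Put $\kappa=64\ep^3r^3vv^*$ and, writing $i=i(L,M)$,
\[
\delta=\sum_{L,M}i(i-1)(q-i).
\]
Each term of $\delta$ is nonnegative, since $i$ is an integer between $0$ and $q$.

A point has $q(q-2)(q^2+1)/2$ non-neighbours other than itself, so
\[
\sum_yG_{xy}^3=\ep^3(q^2+1)\bigl((q^2+1)^2-(q-1)^4+4q(q-2)\bigr)=8\ep^3v^*.
\]
By \eqref{eval} it follows that $\langle T_1,T_1\rangle=8r^3\sum_{x,y}G_{xy}^3=\kappa$.

The vector $w_L$ takes the value $\ep q$ at $qr$ points and the value $-\ep$ at $q^2r$ points. So $\sum_xw_L(x)^3=2\ep^3rv$, and
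\[
\langle T_1,T_2\rangle=32r^2\sum_{x,L}w_L(x)^3=\kappa .
\]

Next put $P(i)=(i-\ep q)^3$. The polynomial $P(i)+i(i-1)(q-i)$ has degree at most $2$, so for fixed $L$ its sum over the $v^*$ lines $M$ is determined by \eqref{mom}. The weights $q(q+1)r$, $q^3r$, $r$ at $i=0,1,q$ have total $v^*$ and have the moments \eqref{mom}. The sum therefore equals
\[
r\bigl(q(q+1)P(0)+q^3P(1)+P(q)\bigr)=r\ep^3q^3(q-1)^2(q+1)=4\ep^3r^2v .
\]
By \eqref{ww},
\[
\langle T_2,T_2\rangle=16r\sum_{L,M}P\bigl(i(L,M)\bigr)=\kappa-16r\delta .
\]
Altogether $\|T_1-T_2\|^2=-16r\delta$. As $\delta\ge0$, both sides vanish.
\end{proof}

\begin{lemma}\label{blocks}
There are $(q+1)(q^2+1)$ blocks. Each line lies in exactly one block. Each block is the union of $r$ disjoint lines, and points on two different ones are not collinear. Each block is disjoint from $q(q+1)$ blocks, and meets each of the other $q^3$ blocks in $r$ points.
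\end{lemma}

\begin{proof}
Fix $L$. By Lemma \ref{cubic} and \eqref{mom}, the numbers of lines $M$ with $i(L,M)=0,1,q$ are $q(q+1)r$, $q^3r$ and $r$. By \eqref{ww}, $M\subseteq Z_L$ if and only if $Z_M=Z_L$. So each block belongs to exactly $r$ lines, namely those it contains. A point of $Z_L$ has only $q-1$ neighbours in $Z_L$. Hence these $r$ lines are disjoint and have no edges between them, and they cover the $qr$ points of $Z_L$. The rest follows from \eqref{ww}.
\end{proof}

\section{Reconstruction, II: the lines}\label{lines}

We denote blocks by $a,b,c,d$, and use the notations $w_a$ and $i(a,b)=|a\cap b|/r$. Call two blocks \emph{adjacent} if they are disjoint. Put $f_a(d)=1-i(a,d)$. Thus $f_a(d)$ equals $1-q$ if $d=a$, equals $1$ if $d$ is adjacent to $a$, and equals $0$ otherwise.

\begin{lemma}\label{triple}
For all blocks $a,b,c$,
\begin{align}
\sum_df_a(d)f_b(d)&=2q\,i(a,b)+1-q,\label{two}\\
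\sum_df_a(d)f_b(d)f_c(d)+2|a\cap b\cap c|&=q\bigl(i(a,b)+i(b,c)+i(c,a)\bigr)+1-2q.\label{three}
\end{align}
\end{lemma}

\begin{proof}
Put $g_a(d)=\langle w_a,w_d\rangle/r=i(a,d)-\ep q$, so that $f_a=\ep-g_a$. By \eqref{frame},
\begin{equation}\label{frame2}
\sum_dw_d=0,\qquad\sum_dw_dw_d^T=2qrE=qG .
\end{equation}
Hence $\sum_dg_a(d)=0$ and $\sum_dg_a(d)g_b(d)=2q\,g_a(b)$. So the left side of \eqref{two} is $2q\,g_a(b)+\ep(q^2+1)$, which equals the right side.

Put $H=g_a(b)+g_b(c)+g_c(a)$. Expanding the products gives
\begin{align*}
\sum_df_a(d)f_b(d)f_c(d)&=-\sum_dg_a(d)g_b(d)g_c(d)+2\ep qH+\ep^2(q^2+1),\\
|a\cap b\cap c|&=\sum_xw_a(x)w_b(x)w_c(x)+\ep rH+\ep^2qr .
\end{align*}
Pairing the identity of Lemma \ref{cubic} with $w_a\otimes w_b\otimes w_c$ gives
\[
2\sum_xw_a(x)w_b(x)w_c(x)=\sum_dg_a(d)g_b(d)g_c(d).
\]
So the left side of \eqref{three} equals $qH+\ep^2(q^3+1)$. Now substitute $H=i(a,b)+i(b,c)+i(c,a)-3\ep q$.
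\end{proof}

\begin{proposition}\label{gq}
The blocks, with the maximal sets of pairwise disjoint blocks as lines, form a GQ $\mS'$ of order $q$. A triad $\{a,b,c\}$ of $\mS'$ has exactly $q+1-2|a\cap b\cap c|$ centers.
\end{proposition}

\begin{proof}
By \eqref{two}, two adjacent blocks have $q-1$ common neighbours. Suppose that $a$ is adjacent to distinct nonadjacent blocks $b$ and $c$. Then \eqref{three} says that $\sum_df_a(d)f_b(d)f_c(d)=1-q$. The term $d=a$ equals $1-q$, and the terms $d=b,c$ vanish. So no block is adjacent to all of $a,b,c$.

It follows that the common neighbours of two adjacent blocks are pairwise adjacent. Hence every edge lies in a unique maximal clique, and this clique has size $q+1$. By Lemma \ref{blocks}, each block lies in $q+1$ of these cliques.

A block outside a maximal clique has at most one neighbour in it. There are $(q+1)q^2$ edges leaving the clique, and $(q+1)q^2$ blocks outside it. So each of these blocks has exactly one neighbour in the clique, and $\mS'$ is a GQ of order $q$. The last assertion is \eqref{three} for a triad.
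\end{proof}

For a point $x$ of $\mE$, let $\mO_x$ be the set of blocks containing $x$.

\begin{proposition}\label{system}
The sets $\mO_x$ form a complete system $\Omega$ in $\mS'$, and $x\mapsto\mO_x$ is an isomorphism from $\mE$ to $\mE(\Omega)$. If also $\mE\cong\mE(\Omega_1)$ for a complete system $\Omega_1$ in a GQ $\mS_1$ of order $q$, then $(\mS_1,\Omega_1)\cong(\mS',\Omega)$.
\end{proposition}

\begin{proof}
By \eqref{frame2},
\[
|\mO_x\cap\mO_y|=\sum_d\bigl(w_d(x)+\ep\bigr)\bigl(w_d(y)+\ep\bigr)=qG_{xy}+\ep(q^2+1).
\]
This is $q^2+1$, $1$ or $q+1$, according as $x,y$ are equal, adjacent or nonadjacent. The blocks in $\mO_x$ are pairwise nonadjacent, so $\mO_x$ is an ovoid and $\Omega$ is a complete system. A rosette with base $a$ corresponds to $q$ pairwise collinear points of the block $a$. By Lemma \ref{blocks}, this is the same as a line in $a$. So $\mE\cong\mE(\Omega)$.

Now identify $\mE$ with $\mE(\Omega_1)$. By Lemma \ref{ros}, the $q^2+1$ rosettes containing a given $\mO\in\Omega_1$ have distinct bases. So each point $a\in\mO$ is the base of one of them, and by the same lemma this rosette contains every member tangent to $\mO$ at $a$. Thus adjacency in $\mE$ is tangency.

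Lemma \ref{ros} now shows that the block of a rosette with base $a$ is $\{\mO\in\Omega_1:a\in\mO\}$. There are as many blocks as points of $\mS_1$, so this gives a bijection between them. It maps collinear points to disjoint blocks. Both graphs have valency $q(q+1)$, so we have an isomorphism $\mS_1\to\mS'$, and it maps $\Omega_1$ to $\Omega$.
\end{proof}

\begin{proposition}\label{parity}
If $q$ is even, then $\mS'\cong\mW(q)$. If $q$ is odd, then all points of $\mS'$ are antiregular.
\end{proposition}

\begin{proof}
Fix noncollinear points $a,b$ of $\mS'$. Let $c$ run through the $q^2(q-1)$ points forming a triad with them, and let $z_c$ be the number of centers of $\{a,b,c\}$. In any GQ of order $q$, counting centers and ordered pairs of centers gives $\sum z_c=\sum z_c(z_c-1)=q(q^2-1)$. Hence
\[
\sum_c(z_c-1)(q+1-z_c)=0,\qquad\sum_cz_c(z_c-2)=0 .
\]
By Proposition \ref{gq}, $z_c\equiv q+1\pmod 2$. If $q$ is odd, the second sum has no negative term, so $z_c\in\{0,2\}$. If $q$ is even, the first sum has no negative term, so $z_c\in\{1,q+1\}$. In the latter case all points are regular, and $\mS'\cong\mW(q)$ by Benson's theorem \cite[5.2.1]{PT}.
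\end{proof}

\section{Complete systems}\label{converse}

To finish the proof of Theorem \ref{main}, we need the converse.

\begin{proposition}
If $\Omega$ is a complete system in a GQ of order $q\ge3$, then $\mE(\Omega)$ is a semipartial geometry with parameters $(*)$.
\end{proposition}

\begin{proof}
The only GQ of order $3$ with an ovoid is $\mQ(4,3)$ \cite[3.4.1, 6.2.1]{PT}, and its ovoids are the $36$ elliptic quadrics \cite{BGS}. So for $q=3$ the geometry is classical, and we assume $q\ge4$.

Let $A'$ be the adjacency matrix of the GQ, and let $U$ be the space of real functions on its points with sum zero on every line. This is the eigenspace of $A'$ for $-(q+1)$. It has dimension $q(q^2+1)/2$, and the orthogonal projection onto it is
\[
P=\bigl((q-1)I-A'+\ep J\bigr)/(2q).
\]
Put $\varphi_\mO=\one_\mO-\ep\one\in U$ and $S=\sum_{\mO\in\Omega}\varphi_\mO\varphi_\mO^T$, and write $v=|\Omega|$. If $j=|\mO\cap\mO'|$, then $y=\langle\varphi_\mO,\varphi_{\mO'}\rangle=j-\ep(q^2+1)$, and
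\[
(j-1)(j-q-1)=y^2+\ep q(q-3)y-2\ep^2q^2(q-1).
\]
We sum over all ordered pairs. Only the pairs with $\mO=\mO'$ contribute on the left, and they give $vq^3(q-1)=2\ep qv^2$. Hence
\[
\tr S^2+\ep q(q-3)\Bigl\|\sum_\mO\varphi_\mO\Bigr\|^2=2\ep^2q(q^2+1)v^2=\frac{(\tr S)^2}{\dim U}.
\]
But $\tr S^2\ge(\tr S)^2/\dim U$, with equality only if $S$ is scalar on $U$. So $\sum\varphi_\mO=0$ and $S=q^2(q-1)P$. These equations say that each point lies on $qr$ members of $\Omega$, and each pair of noncollinear points on $r$ members.

Fix a point $a$, and let $C$ be the adjacency matrix of the tangency graph on the $qr$ members through $a$. For one such member $\mO$, the sum of $|\mO\cap\mO'|-1$ over the others is $q^2(r-1)$. So $q(r-1)$ of them are not tangent to $\mO$, and the graph has valency $q-1$.

Let $X$ be the set of points not collinear with $a$. For $\mO\ni a$, the vectors $\one_{\mO\setminus\{a\}}-\frac1q\one_X$ lie in $U$, vanish outside $X$, and have Gram matrix $q((q-1)I-C)$. The principal submatrix of $2qP$ on the neighbours of $a$ is $qI-\mathrm{diag}(J_q,\dots,J_q)+\ep J$, with $q+1$ diagonal blocks, and it has rank $q^2$. So our vectors span a space of dimension at most $\dim U-q^2=(q-1)r$. Hence the eigenvalue $q-1$ of $C$ has multiplicity at least $r$, and the graph has at least $r$ components. Each component has at least $q$ vertices, so each is a clique of size $q$.

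Thus two tangent members lie in exactly one rosette, and each member lies in $q^2+1$ rosettes. Lemma \ref{ros} gives $\alpha=2$. If $A$ is the adjacency matrix of $\mE(\Omega)$, the Gram matrix of the $\varphi_\mO$ is $Y=q((q-1)I-A+2\ep J)$. Since $S=q^2(q-1)P$, we have $Y^2=q^2(q-1)Y$. So the point graph is strongly regular, and $\mu=k(k-\lambda-1)/(v-k-1)=2q(q-1)$.
\end{proof}

\section{Tits ovoids}\label{tits}

Let $q=2^{2e+1}\ge8$ and $\sigma=2^{e+1}$, so that $\sigma^2\equiv2\pmod{q-1}$. Let $\mW(q)$ be defined by the form $X_0Y_3+X_3Y_0+X_1Y_2+X_2Y_1$. The group $\Gamma=\mathrm{Sp}_4(q)$, of order $q^4(q^2-1)(q^4-1)$, acts faithfully and flag-transitively on it. We write $(x,y,z)$ for the point $(1,x,y,z)$, and put $\infty=(0,0,0,1)$.

We use the following standard facts; see \cite{Lu,Tits}. The Tits ovoids of $\mW(q)$ are the images under $\Gamma$ of
\[
\mO_0=\{\infty\}\cup\{(x,y,xy+x^{\sigma+2}+y^\sigma):x,y\in\mathbb F_q\}.
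\]
Each Tits ovoid $\mO$ is the set of absolute points of a polarity $\rho_\mO$. Its stabilizer $\Gamma_\mO$ is the centralizer of $\rho_\mO$. It is a Suzuki group of order $q^2(q^2+1)(q-1)$, and is $2$-transitive on $\mO$.

We call the pairs $(a,a^{\rho_\mO})$ with $a\in\mO$ the \emph{flags of $\mO$}. The flag $F_\infty$ of $\mO_0$ at $\infty$ has the line $\ell:X_0=X_1=0$. Its flag $F_0$ at $(0,0,0)$ has the line $X_2=X_3=0$. The stabilizer $D$ of these two flags in $\Gamma$ consists of the maps $(x,y,z)\mapsto(ux,my,umz)$ with $um\ne0$.

\begin{lemma}\label{classes}
The Tits ovoids having a given flag $F$ fall into $q-1$ classes of size $q^2$, with the following properties. Two ovoids in the same class have only the flag $F$ in common, and meet in $1$ or $2q+1$ points. Two ovoids in different classes have exactly two flags in common, and meet in $q+1$ points.
\end{lemma}

\begin{proof}
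Take $F=F_\infty$. These ovoids form one orbit of $\Gamma_F$, a group of order $q^4(q-1)^2$, so there are $q^2(q-1)$ of them. Apply to $\mO_0$ the maps $(x,y,z)\mapsto(x,my,mz)$ and $(x,y,z)\mapsto(x,y+cx,z+w)$, which lie in $\Gamma_F$. This gives the ovoids $\mO(m,c,w)$ with affine equations
\[
z=xy+cx^2+mx^{\sigma+2}+m^{1-\sigma}(y+cx)^\sigma+w\qquad(m\ne0).
\]
Compare two of them with different parameters. The integers $1-\sigma$ and $2-\sigma$ are invertible modulo $q-1$. If $m\ne m'$, the difference of the two equations determines $y$ from $x$, so the ovoids meet in $q+1$ points. If $m=m'$, the difference is
\[
(c+c')x^2+m^{1-\sigma}(c+c')^\sigma x^\sigma=w+w',
\]
which has $0$ or $2$ solutions $x$. The ovoids then meet in $1$ or $2q+1$ points. In particular the $\mO(m,c,w)$ are distinct, so they are all the ovoids with flag $F$. We define the classes by the value of $m$. They can be recognized from intersection sizes, so $\Gamma_F$ permutes them.

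The ovoids with flags $F_\infty$ and $F_0$ form the $D$-orbit of $\mO_0$, which consists of the $q-1$ ovoids $\mO(m,0,0)$. By $2$-transitivity, each of the $q^2$ flags $F'\ne F$ of $\mO_0$ therefore belongs to exactly $q-2$ other ovoids with flag $F$. All of these lie outside the class of $\mO_0$.

No ovoid $\mO\ne\mO_0$ shares three flags with $\mO_0$. Otherwise we may assume that two of them are $F_\infty$ and $F_0$. The product $g=\rho_{\mO_0}\rho_\mO$ lies in $\Gamma$, as the polarities are conjugate under $\Gamma$, and it fixes all three flags. So $g\in D$, and $g$ fixes a point $(x,y,z)$ with $z\ne0$ and $(x,y)\ne(0,0)$. This forces $g=1$, a contradiction.

We have thus found $q^2(q-2)$ distinct ovoids sharing $F$ and exactly one more flag with $\mO_0$. These are all the ovoids outside its class, and the lemma follows.
\end{proof}

\begin{lemma}\label{common}
Two Tits ovoids which meet in $1$ or $q+1$ points have a common flag.
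\end{lemma}

\begin{proof}
There are $q^2(q+1)(q^2-1)$ Tits ovoids. By Lemma \ref{classes}, the number which share a flag with $\mO_0$, including $\mO_0$ itself, is
\[
1+(q^2+1)\bigl(q^2-1+\tfrac12q^2(q-2)\bigr).
\]
This leaves $q^3(q-1)(q+3)/2$ ovoids, which is less than $|\Gamma_{\mO_0}|$. So any remaining ovoid $\mO$ is fixed by some $h\in\Gamma_{\mO_0}$ of prime order $p$. This element commutes with $g=\rho_{\mO_0}\rho_\mO\in\Gamma$.

Suppose that $p$ divides $q(q-1)$. After conjugation in $\Gamma_{\mO_0}$, the element $h$ is one of
\[
(x,y,z)\mapsto(x,y+1,z+x+1),\qquad (x,y,z)\mapsto(ux,u^{\sigma+1}y,u^{\sigma+2}z)\quad(u\ne0,1).
\]
In the first case the fixed points of $h$ are the points of $\ell$. In the second case $h$ is diagonal with distinct eigenvalues. In both cases $g$ fixes $\ell$. As $\rho_{\mO_0}$ inverts $g$, the point $\infty$ is fixed by $g$ too. Then $\rho_\mO$ interchanges $\infty$ and $\ell$, so $F_\infty$ is a common flag, a contradiction.

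Hence $p$ divides $q^2+1$. A point stabilizer in $\Gamma_{\mO_0}$ has order $q^2(q-1)$, so $h$ fixes no point of $\mO_0$. It follows that $p$ divides $|\mO_0\cap\mO|$. Since $\gcd(q+1,q^2+1)=1$, this number is neither $1$ nor $q+1$.
\end{proof}

\begin{theorem}\label{notits}
No complete system of $\mW(q)$ consists of Tits ovoids.
\end{theorem}

\begin{proof}
Suppose that $\Omega$ does. For a flag $F$, let $N(F)$ be the number of members of $\Omega$ having the flag $F$. Members in the same class at $F$ are pairwise tangent at the point of $F$, so each class contains at most $q$ members. Hence $N(F)\le q(q-1)$.

By Lemmas \ref{classes} and \ref{common}, two members share one flag if they are tangent, and two flags otherwise. Summing over the $q^2+1$ flags of any one member, we get
\[
\sum_F\bigl(N(F)-1\bigr)=k+2(v-k-1)=(q^2+1)(q^2-q-1).
\]
So $N(F)=q(q-1)$ whenever $N(F)>0$, and the members with flag $F$ then form $q-1$ rosettes, one in each class. Each point lies on $qr=q^2(q-1)/2$ members. It therefore lies in exactly $q/2$ flags with $N(F)>0$.

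Fix such a flag $F$, with point $a$. We count the unordered pairs of members which share $F$ and a second flag. By Lemma \ref{classes} there are $\binom{q-1}2q^2$ such pairs.

On the other hand, let $b$ be one of the $q^3$ points not collinear with $a$. It lies on exactly $q-1$ members with flag $F$, one from each rosette. These members have at most $q/2$ different flags at $b$. So at least $q-1-q/2=(q-2)/2$ pairs of them have their second common flag at $b$. Consequently
\[
\tfrac12(q-1)(q-2)q^2\ \ge\ \tfrac12(q-2)q^3,
\]
which is false.
\end{proof}

\section{Existence and uniqueness}\label{last}

The quadrangle $\mQ(4,q)$ has exactly $q^2(q^2-1)/2$ elliptic ovoids. So if all members of a complete system $\Omega$ are elliptic, then $\mE(\Omega)$ is classical. For even $q$ the same applies to $\mW(q)\cong\mQ(4,q)$.

\begin{proof}[Proof of Theorem \ref{orders}]
Write $\mE=\mE(\Omega)$, with $\Omega$ in $\mS'$ as in Theorem \ref{main}.

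(i) We have $\mS'\cong\mW(q)$, so $q$ is a power of $2$. The members of $\Omega$ are ovoids of $\PG(3,q)$ by \cite{Thas}. An elliptic ovoid and a Tits ovoid of $\mW(q)$ meet in $q+1\pm\sqrt{2q}$ points \cite{BS}, so $\Omega$ cannot contain both kinds. If every member is of one of these two kinds, then all are elliptic by Theorem \ref{notits}, and $\mE$ is classical.

(ii) An antiregular point of $\mS'$ gives an affine plane of order $q$ \cite[1.3.2]{PT}. If this plane is Desarguesian, then $\mS'\cong\mQ(4,q)$ \cite[5.2.7]{PT}. For prime $q$, every ovoid of $\mQ(4,q)$ is elliptic \cite{BGS}.

(iii) The planes of orders $3$, $5$ and $7$ are Desarguesian, so (ii) applies to these orders. For even $q\le64$, every ovoid of $\PG(3,q)$ is an elliptic quadric or a Tits ovoid; see \cite{Pen} and the earlier classifications cited there, some of which use a computer. Now apply (i).
\end{proof}

\begin{remark}
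Part (i) excludes $q=6,10,12,14,18,\dots$. Part (ii) and the Bruck--Ryser theorem exclude every $q\equiv1\pmod4$ which is not a sum of two squares, such as $21$, $33$ and $57$. Uniqueness fails at $q=9$, where Brown's Kantor--Knuth example first occurs.
\end{remark}

\begin{remark}
We have reconstructed $\mS'$ and its ovoids, but not an ambient quadrangle of order $(q,q^2)$. We do not know whether every complete system is doubly subtended in such a quadrangle. For $q=2^h\ge128$, we obtain uniqueness only in the conditional form of Theorem \ref{orders}(i).
\end{remark}

\end{document}
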